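\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
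\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\chr}{char}

\title{Complete integrability of the elliptic Sklyanin systems\\ for arbitrary singularity data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurtubise and Markman constructed a symplectic structure on the moduli space of pairs $(P,\varphi)$, where $P$ is a principal bundle with reductive structure group on an elliptic curve and $\varphi$ is a meromorphic automorphism with prescribed singularities. They proved complete integrability on a regular locus, under assumptions on the singularities. We remove all of these assumptions. Every fiber of the invariant polynomial map is Lagrangian, and the components of the general fiber are abelian varieties. When the singularities are non-trivial on each simple factor, we decide when the moduli space is non-empty and when the general fiber is connected; connectedness fails for exactly one family of data, in types $A$ and $C$. Outside this family the moduli space of semistable pairs has symplectic singularities, and the invariant polynomials define on it a projective, surjective, equidimensional Lagrangian fibration with connected fibers.
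\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the integrable systems which Hurtubise and Markman \cite{HM} attached to a complex elliptic curve $\Sigma$ and a connected reductive group $G$. The phase space $M(G,c,\orb)$ parametrizes $G$-bundles of topological type $c$ together with a meromorphic automorphism. The singularities of the automorphism are prescribed by a divisor $\orb$ whose coefficients are dominant co-characters. The Hamiltonians are its invariant polynomials. We prove the following.

\begin{enumerate}
\item For all $G$, $c$ and $\orb$, every fiber of the invariant polynomial map is Lagrangian, and the connected components of the general fiber are abelian varieties (Theorem \ref{thm-A}).
\item Suppose that $\orb$ is non-trivial on every simple factor of $G$. Then the two evident necessary conditions for $M(G,c,\orb)$ to be non-empty are sufficient. After the topological invariants are fixed, the space is irreducible and the general fiber is a single abelian variety, with one family of exceptions. For the exceptions, the general fiber has infinitely many components (Theorem \ref{thm-B}).
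\item For the non-exceptional data in (2), the moduli space of semistable pairs is a normal variety with symplectic singularities. The invariant polynomial map on it is projective and surjective, and all its fibers are connected and Lagrangian (Theorem \ref{thm-C}).
\end{enumerate}

The theorems are stated in Section \ref{sec-statements}. Section \ref{sec-setup} introduces the stack of pairs and the base of the fibration. In Section \ref{sec-form} we derive a residue formula for the symplectic form. Section \ref{sec-fibers} applies it to arbitrary fibers, and Section \ref{sec-general} describes the general fiber. Semistable pairs are treated in Section \ref{sec-semistable}. The curve $\Sigma$ is smooth throughout; we do not consider its nodal and cuspidal degenerations.

\subsection{Earlier work}

The main result of \cite{HM} is their Theorem 2.2. Its assertions on smoothness and on the symplectic form are unconditional, and we use them. Its assertion on integrability is made precise in \cite[Theorems 6.12 and 6.19]{HM}. Those theorems concern the intersection of a fiber with an open set $M_{reg}$, on which $\varphi$ is everywhere regular and the spectral cover is unramified over the singular points. They assume that certain divisors do not vanish or, if $G$ is not simply connected, that a cohomological inequality holds on a branched cover of $\Sigma$. It is not shown there that $M_{reg}$ is non-empty in general, and indeed it can be empty (Example \ref{ex-sl2}). The moduli space of semistable pairs is proposed for further study in \cite[Remark 2.5]{HM}.

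The pairs are now usually called multiplicative Higgs bundles; see \cite{EP} for their role in gauge theory. Following Frenkel and Ng\^o \cite{FN}, their fibration was studied over curves of any genus by Bouthier \cite{Bo} and Wang \cite{W}, and its local fibers by Kottwitz and Viehmann \cite{KV} and Chi \cite{Ch}. That theory is mainly concerned with generically regular semisimple $\varphi$, and its description of the general fiber uses ampleness assumptions on $\orb$. Such assumptions also appear in Gallego's work on Langlands duality \cite{Ga}. Here $\varphi$ may have any conjugacy class and $\orb$ may be arbitrarily small. For $G=GL(m)$ one can alternatively work with sheaves on a Poisson surface and its blow-ups, as in the work of Rains \cite{Ra}.

For the Hitchin system, Laumon, Faltings and Ginzburg proved that the nilpotent cone is Lagrangian \cite{La,Fa1,Gi}, and the dimension of the other fibers is then controlled by scaling the Higgs field. No such scaling is available for a group-valued field. For projective Lagrangian fibrations, Matsushita's theorem \cite{Ma} passes from the general fiber to all fibers. It does not apply to $M(G,c,\orb)$, which need not be separated, and need not be proper over the base.

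\subsection{Overview of the proofs}

We write the symplectic form as a sum of residues of areas of quadrilaterals in an affine space of connections. After passing to a fixed branched cover of $\Sigma$, a family with constant invariant polynomials becomes triangular. The difficulty is that the triangular structure need not be compatible with the normal form of $\varphi$ at its singular points. This is resolved by a vanishing statement for triples of lattices (Lemma \ref{lem-three}). The same statement shows that the form extends to resolutions of the semistable moduli space. The use of Borel reductions, and the passage from isotropy to flatness, follow the model of \cite{Fa1,Gi}.

The base of the fibration is built from sections of line bundles on $\Sigma$. When $\orb$ is small some of them have degree one, and so have a base point. We show that the base points force the spectral cover to degenerate only in types $A$ and $C$, for one family of data (Proposition \ref{prop-good}). The general fiber is then studied by abelianization, in the adelic form used by Ng\^o \cite{N}. The role of the ramification points in its connectedness is the same as for the Hitchin system \cite{Fa1,DP}.

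\section{Statement of the main theorems}
\label{sec-statements}

Let $T\subset G$ be a maximal torus, $W$ the Weyl group, $Z$ the center, $z=\dim Z$, and $G'$ the derived group. Let $\Phi$ be the set of roots, $\alpha_1,\dots,\alpha_r$ the simple roots, $\varpi_1,\dots,\varpi_r$ the fundamental weights, and $\delta=\sum\varpi_i$. Fix a non-degenerate invariant symmetric form $\kappa$ on $\fg$ and a non-zero holomorphic one-form $\eta$ on $\Sigma$.

\emph{Singularity data} is a finite sum $\orb=\sum_p\lambda_p\cdot p$, with each $\lambda_p$ a dominant co-character of $T$. Choose a non-empty finite set $D\subset\Sigma$ containing its support, and put $\Sigma^0=\Sigma\setminus D$. Set
\[
|\orb|=\sum_p\lambda_p,\qquad n_i=\pr{\varpi_i}{|\orb|},\qquad n=n(\orb)=\sum_i n_i,\qquad N=n+z.
\]
A \emph{pair} $(P,\varphi)$ consists of a $G$-bundle $P$ on $\Sigma$ and an automorphism $\varphi$ of $P$ over $\Sigma^0$. It has \emph{singularities} $\orb$ if, in a local trivialization at each $p\in D$, we have $\varphi\in G[[t]]\,t^{\lambda_p}\,G[[t]]$. It is \emph{simple} if $\Aut(P,\varphi)=Z$, and \emph{infinitesimally simple} if $\Aut(P,\varphi)/Z$ is finite.

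We denote by $M(G,c,\orb)$ the moduli stack of infinitesimally simple pairs of type $c\in\pi_1(G)$ with singularities $\orb$, rigidified by removing $Z$ from the automorphism groups. It is a smooth symplectic orbifold of dimension $2N$, possibly non-separated and not of finite type. The moduli space of \cite{HM} consists of its points with trivial isotropy; see Remark \ref{rem-orbifold}. Let $\chr(P,\varphi)$ be the rational map from $\Sigma$ to $T/W$ given by the invariant polynomials of $\varphi$. A closed subset of $M(G,c,\orb)$ is \emph{Lagrangian} if it has pure dimension $N$ and the symplectic form pulls back to zero on every smooth variety mapping to it.

\begin{thm}\label{thm-A}
Let $G$, $c$ and $\orb$ be arbitrary.
\begin{enumerate}
\item Every non-empty fiber of $\chr$ in $M(G,c,\orb)$ is Lagrangian.
\item There is a dense open subset of $M(G,c,\orb)$ which is a union of connected components of fibers, such that the reduced coarse space of each of these components is an abelian variety.
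\end{enumerate}
\end{thm}

We call $\orb$ \emph{full} if its projection to each simple factor of $\fg$ is non-zero. Equivalently, all $n_i$ are positive. A factor on which $\orb$ vanishes contributes no moduli (Lemma \ref{lem-product}). We call $\orb$ \emph{admissible} if
\begin{itemize}
\item[(i)] $|\orb|$ belongs to the co-root lattice, and
\item[(ii)] the divisor $\sum_p\pr{\chi}{\lambda_p}\,p$ is principal for every character $\chi$ of $G$.
\end{itemize}
Both conditions were observed to be necessary for non-emptiness in \cite{HM}.

Let $G^{sc}$ be the universal cover of $G'$, let $\tG=Z^0\times G^{sc}$, and let $K$ be the finite kernel of $\tG\to G$. The local lifts of $\varphi$ to the bundle of groups $P(\tG)$ form a $K$-torsor over $\Sigma^0$. Its class $\tau\in H^1(\Sigma^0,K)$ is a form of the topological invariant of \cite[Section 3.2]{HM}. Fixing it defines an open and closed subset $M(G,c,\orb,\tau)$. In Section \ref{sec-base} we construct a smooth affine variety $B_\tau$ with an action of $K$, such that $\chr$ maps this subset to $B_\tau/K$. For full $\orb$ we have $B_\tau\cong(\CC^\times)^z\times\CC^n$.

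\begin{defi}
The data $(\orb,\tau)$ is \emph{exceptional} if there is a simple factor $H$ of $G^{sc}$, of type $A_l$ or $C_l$ with $l\geq1$, with the following two properties. The projection of $\orb$ to $H$ is $\theta^\vee\cdot p$ for a single point $p$, where $\theta$ is the highest root of $H$. The image of $\tau$ in $H^1(\Sigma^0,Z(H))$ is trivial.
\end{defi}

\begin{thm}\label{thm-B}
Let $\orb$ be full and let $c$ be arbitrary.
\begin{enumerate}
\item $M(G,c,\orb)$ is non-empty if and only if $\orb$ is admissible. In that case exactly $|\pi_1(G')|^2$ classes $\tau$ occur, and the simple pairs are dense.
\item If $\tau$ occurs and $(\orb,\tau)$ is not exceptional, then $M(G,c,\orb,\tau)$ is irreducible. Its general fiber over $B_\tau/K$ is an abelian variety of dimension $N$, consisting of stable simple pairs.
\item If $\tau$ occurs and $(\orb,\tau)$ is exceptional, then the general fiber has infinitely many connected components.
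\end{enumerate}
\end{thm}

A pair is \emph{semistable} if $\deg P_Q(\mathrm{Lie}\,Q)\leq 0$ for every reduction $P_Q$ of $P$ to a maximal parabolic subgroup $Q$ which is preserved by $\varphi$. It is \emph{stable} if these inequalities are strict. We write $\orb'\leq\orb$ if each $\lambda_p-\lambda'_p$ is a sum of positive co-roots. Let $\overline M(G,c,\orb,\tau)$ be the moduli space of semistable pairs with invariants $c,\tau$ and singularities $\orb'\leq\orb$. Its existence, and the projectivity of $\chr$ on it, follow from a general theorem of Schmitt (Section \ref{sec-schmitt}).

Recall that a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular $2$-form on a resolution. Such singularities are rational and Gorenstein \cite{Be}.

\begin{thm}\label{thm-C}
Let $\orb$ and $\tau$ be as in Theorem \ref{thm-B}(2), and put $\overline M=\overline M(G,c,\orb,\tau)$.
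\begin{enumerate}
\item $\overline M$ is an irreducible normal variety of dimension $2N$ with symplectic singularities. It shares with $M(G,c,\orb,\tau)$ a smooth symplectic open subset $M^\circ$, whose complement in $\overline M$ has codimension at least two.
\item The morphism $\chr:\overline M\to B_\tau/K$ is projective and surjective. Every fiber is connected, has pure dimension $N$, and is the closure of a Lagrangian subvariety of $M^\circ$. The morphism is flat if $G'$ is simply connected.
\end{enumerate}
\end{thm}

\section{Pairs and their invariant polynomials}
\label{sec-setup}

We first bound the dimension of the stack of all pairs from below. We then construct the base $B_\tau$, compare $G$ with its simple factors, and recall Schmitt's theorem. Dimensions of stacks take automorphisms into account; thus $\dim\Bun_G=0$.

\subsection{The stack of pairs}

Let $\mathcal H$ be the Hecke stack of triples $(P_1,P_2,\varphi)$, where $\varphi:P_1\to P_2$ is an isomorphism over $\Sigma^0$ with singularities $\leq\orb$. Locally in the smooth topology of $\Bun_G$, it is the product of $\Bun_G$ with the affine Schubert varieties of the $\lambda_p$. It is therefore reduced and Cohen--Macaulay, of pure dimension $2n$ \cite{Fa2}.

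Let $\bM(\orb)$ be the pull-back of $\mathcal H$ by the diagonal of $\Bun_G$, and let $\cM(\orb)$ be its open substack of pairs with singularities $\orb$. The complement of $\cM(\orb)$ is a finite union of strata $\cM(\orb')$ with $n(\orb')\leq n-1$. Subscripts $c$ and $\tau$ will indicate that these invariants are fixed.

\begin{lemma}\label{lem-lower}
Every irreducible component of $\bM(\orb)$ has dimension at least $2n+z$. If equality holds for all components, then $\bM(\orb)$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
Put $G^{ab}=G/G'$. We may assume that the stack is non-empty. Then there is a map $u:\Sigma^0\to G^{ab}$ whose divisor is the image of $\orb$. On $\mathcal H$, the product $u^{-1}\varphi^{ab}$ extends to an isomorphism between the two induced $G^{ab}$-bundles. This defines a morphism from $\mathcal H$ to $\Bun_G\times_{\Bun_{G^{ab}}}\Bun_G$. The pull-back of $\mathcal H$ by the relative diagonal is the stack $\bM^u$ of pairs with $\varphi^{ab}=u$.

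The source and the target of the relative diagonal are both smooth of dimension zero. Hence, in smooth charts, $\bM^u$ is cut out of a Cohen--Macaulay scheme by equations whose number gives expected dimension $2n$. So its components have dimension at least $2n$, and it is Cohen--Macaulay in case of equality. Finally, multiplication $Z^0\times\bM^u\to\bM(\orb)$ is a base change of $Z^0\to G^{ab}$, so it is \'etale and surjective.
\end{proof}

\subsection{The base}
\label{sec-base}

Let $\tT=Z^0\times T^{sc}$ be the inverse image of $T$ in $\tG$. Then $K=X_*(T)/X_*(\tT)$, and we regard $\lambda_p$ as a rational co-character of $\tT$. For $\tau\in H^1(\Sigma^0,K)$ choose a $K$-torsor $\Sigma_\tau\to\Sigma^0$ in that class; it may be disconnected. A function on $\Sigma_\tau$ which transforms by a character of $K$ is a multivalued function on $\Sigma^0$, with a well-defined rational order at each point of $D$.

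Let $Z_\tau$ be the set of $K$-equivariant maps $\Sigma_\tau\to Z^0$ whose order at each $p\in D$ is the central component of $\lambda_p$. It is empty or a torsor under $Z^0$. Call $\tau$ \emph{admissible} if $Z_\tau$ is non-empty and the monodromy of $\tau$ around each $p$ is the class of $\lambda_p$. The invariant of any pair in $\bM(\orb)$ is admissible.

\begin{lemma}\label{lem-tau}
Admissible classes exist if and only if $\orb$ is admissible. There are then $|\pi_1(G')|^2$ of them.
\end{lemma}

\begin{proof}
The kernel of $K\to Z^0$ is $K'=\pi_1(G')$, and its cokernel is $G^{ab}$. Condition (ii) says that a map $u$ as in the previous proof exists. It is unique up to a constant. The set $Z_\tau$ is non-empty exactly when $u$ exists and $\tau$ modulo $K'$ is the pull-back by $u$ of the covering $Z^0\to G^{ab}$.

The group $H_1(\Sigma^0)$ has two free generators, together with the loops around the points of $D$, whose sum is zero. So an admissible lift of this pull-back exists exactly when $|\orb|\in X_*(\tT)$. Given (ii), the central component of $|\orb|$ vanishes, and this is condition (i). The value of the lift on each of the two free generators can be chosen in $|K'|$ ways.
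\end{proof}

Let $\chi_i$ be the character of the irreducible representation of $G^{sc}$ with \emph{lowest} weight $-\varpi_i$. Together with the projection to $Z^0$, these characters define
\[
\chi:\tG\longrightarrow\tT/W=Z^0\times\CC^r.
\]
We use the following results of Steinberg \cite{St}. The map $\chi$ has a section with values in the set $\tG_{reg}$ of regular elements. It is smooth on $\tG_{reg}$, and its fibers there are single conjugacy classes. In a reductive group with simply connected derived group, the stabilizer in the Weyl group of a point $a$ of the torus is generated by the reflections $s_\alpha$ with $\alpha(a)=1$.

Fix an admissible $\tau$. Let $L_i$ be the sheaf on $\Sigma$ of functions on $\Sigma_\tau$ which transform under $K$ as $\chi_i$ does, and have order at least $-\pr{\varpi_i}{\lambda_p}$ at each $p$. By the monodromy condition, the possible orders at $p$ are congruent to this bound modulo $\mathbb Z$. The orders of a multivalued rational function add up to zero, so $L_i$ is a line bundle of degree $n_i$. Define
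\[
B_\tau=Z_\tau\times\bigoplus_{i=1}^r H^0(\Sigma,L_i).
\]
If $\orb$ is full, then $\dim B_\tau=N$ by Riemann--Roch. A point $b\in B_\tau$ is a $K$-equivariant map $\Sigma_\tau\to\tT/W$. It induces a map $\bar b:\Sigma^0\to T/W$, and $\bar b$ determines the $K$-orbit of $b$.

The equivariant lifts $\tilde\varphi$ of $\varphi$ over $\Sigma_\tau$ form a $K$-torsor over $\bM_\tau(\orb)$. On it, $\chi(\tilde\varphi)$ defines a morphism to $B_\tau$. Indeed, the bounds on the poles hold on the double coset of $t^{\lambda_p}$. They are closed conditions, so they hold on its reduced closure, and therefore for every family. We obtain a morphism
\begin{equation}\label{eq-h}
h:\bM_\tau(\orb)\longrightarrow[B_\tau/K]
\end{equation}
whose fibers are finite covers of those of $\chr$.

\subsection{Simple factors}

Let $G^\flat$ be the product of $G^{ab}$ and the adjoint groups of the simple factors of $G$. The map $G\to G^\flat$ is an isogeny; let $Z'$ be its kernel. Denote by $c^\flat$, $\orb^\flat$, $\tau^\flat$ the images of $c$, $\orb$, $\tau$. The moduli space for $G^\flat$ is the product of those for its factors.

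\begin{lemma}\label{lem-product}
For admissible $\tau$, the map $M(G,c,\orb,\tau)\to M(G^\flat,c^\flat,\orb^\flat,\tau^\flat)$ is finite, \'etale and surjective. The inverse image of a fiber of $\chr$ is a disjoint union of fibers, permuted transitively by multiplying $\varphi$ by elements of $Z'$.
\end{lemma}

\begin{proof}
A bundle of type $c^\flat$ lifts to $G$. Its lifts have type $c$ and form a torsor under $\Bun_{Z'}$. The kernel of $\tG\to G^\flat$ is $(Z^0\cap G')\times Z(G^{sc})$, and it contains $K$ with quotient $Z'$. Consider the torsor of lifts to $\tG$ of the automorphism of a $G^\flat$-pair. Its first component is determined by $\orb^\flat$ and its second is $\tau^\flat$, so it is induced from $\tau$. Hence the automorphism lifts to $G$, and its lifts form a $Z'$-torsor. They have singularities $\orb$ and invariant $\tau$. Removing the central automorphisms gives the first assertion. The second holds because the adjoint quotient of $G^\flat$ is $(T/W)/Z'$.
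\end{proof}

\subsection{Semistable pairs}
\label{sec-schmitt}

Let $V$ be a representation of $G/Z$ and $L$ a line bundle on $\Sigma$. Consider bundles $P$ of type $c$ with a section $s$ of $P(V)\otimes L$. Semistability of $(P,s)$ is defined by Ramanathan's degree inequality. It is imposed for those one-parameter subgroups $\nu$, and reductions to the associated parabolic subgroup, for which $s$ takes values in the subbundle of non-negative $\nu$-weights.

Schmitt \cite[Section 2.8]{Sch} constructs the moduli space of semistable $(P,s)$ as a quasi-projective good quotient. In the language of \cite{Al}, it is a good moduli space for the open substack of semistable objects. He also proves that the generalized Hitchin map, obtained by evaluating generators of $\CC[V]^G$ on $s$, is projective.

Choose an embedding $G\subset SL(V_0)$. Take $V=\End(V_0)$ with the conjugation action, and $L=\cO(mD)$ with $m$ large. Then $\bM_{c,\tau}(\orb)$ is a closed substack of the stack of all $(P,s)$. An element of $G\subset V$ has non-negative $\nu$-weights exactly when it lies in the parabolic subgroup of $\nu$. So the two notions of semistability agree.

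It follows that the semistable locus of $\bM_{c,\tau}(\orb)$ has a good moduli space $\overline M$, a closed subscheme of Schmitt's space. The generalized Hitchin map on $\overline M$ depends only on $\chr$. Hence $\chr:\overline M\to B_\tau/K$ is projective.

We use three general properties of good moduli spaces. The points of $\overline M$ correspond to the closed points of the semistable stack, and these have reductive automorphism groups \cite{Al}. If the stack is normal, so is $\overline M$ \cite{Al}. A map from the spectrum of a discrete valuation ring to $\overline M$ lifts to the stack after a finite extension \cite[Theorem A.8]{AHH}.

Let $M^\circ\subset\overline M$ be the set of closed points which are simple and have singularities exactly $\orb$. By Luna's slice theorem it is open, and the semistable stack is a $Z$-gerbe over it. Thus $M^\circ$ is also an open subset of $M(G,c,\orb,\tau)$.

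\section{Infinitesimal study of the stack of pairs}
\label{sec-form}

In Section \ref{sec-pairing} we write the form of \cite{HM} in terms of cocycles, at any pair. Section \ref{sec-polygons} is a local study of connections and lattices. The two are combined in Section \ref{sec-residue}.

\subsection{The pairing}
\label{sec-pairing}

Let $(P,\varphi)$ be any pair with singularities $\orb$. Put $\cE=P\fg$, and write $\varphi$ also for $\Ad_\varphi$. The deformation complex of \cite[Section 4.1]{HM} and a subcomplex of it are
\[
\cT=\big[\cE\xrightarrow{\ \varphi-1\ }\cE+\varphi\cE\big],\qquad
\cS=\big[\cE\cap\varphi^{-1}\cE\xrightarrow{\ \varphi-1\ }\cE\big],
\]
in degrees $0$ and $1$. Sums and intersections are taken among rational sections. The space $\HH^0(\cT)$ is the Lie algebra of $\Aut(P,\varphi)$, and $\HH^1(\cT)$ is the space of first order deformations in $\cM(\orb)$.

The inclusion $\cS\subset\cT$ is a quasi-isomorphism. By means of $\kappa$, the dual of $\cT$ is $[\cE\cap\varphi\cE\to\cE]$ with differential $\varphi^{-1}-1$. It is mapped isomorphically to $\cS$ by $(-\varphi^{-1},1)$. The composite map to $\cT$ is the homomorphism $\Psi$ of \cite[Section 4.2]{HM}, in the homotopic form given in Remark 4.6 there.

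Serre duality now gives a non-degenerate form $\omega$ on $\HH^1(\cT)$, invariant under $\Aut(P,\varphi)$. It also gives $h^2=h^0$, where $h^i=\dim\HH^i(\cT)$. The sheaf $(\cE+\varphi\cE)/\cE$ has length $2n$, so
\begin{equation}\label{eq-h1}
h^1=2n+2h^0.
\end{equation}

Cover $\Sigma$ by $\Sigma^0$ and the formal discs at the points of $D$. A class $v\in\HH^1(\cS)$ is represented by a section $\beta$ of $\cE$ over $\Sigma^0$ and sections $a_p$ over the punctured discs, such that $e_p=\beta+(\varphi-1)a_p$ is regular at $p$. Up to an overall sign, which we fix, the cup product is
\[
\omega(v,v')=\sum_{p\in D}\Res_p\big[\kappa(a_p,e'_p)-\kappa(\beta,\varphi a'_p)\big]\eta .
\]
Expanding gives $\omega(v,v')+\omega(v',v)=\sum_p\Res_p[\kappa(\beta,\beta')-\kappa(e_p,e'_p)]\eta=0$. So $\omega$ is alternating, and anti-symmetrizing yields
\begin{equation}\label{eq-omega}
2\,\omega(v,v')=\sum_{p\in D}\Res_p\big[\kappa(\varphi a_p+\beta,\ \beta'-a'_p)-\kappa(\varphi a'_p+\beta',\ \beta-a_p)\big]\eta .
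\end{equation}

\subsection{Polygons of connections}
\label{sec-polygons}

Let $k$ be a finitely generated field over $\CC$, and let $\Omega^j_k$ be its space of $j$-forms over $\CC$. In this subsection $\eta$ is any element of $\CC[[t]]\,dt$. Let $d$ act on $k((t))$ coefficient by coefficient, so that it differentiates only along $k$.

A \emph{connection} on $V=k((t))^m$ is an operator $d+X$ with $X\in\End(V)\otimes_k\Omega^1_k$. The group $GL(V)$ acts on connections by $g\nabla=g\circ\nabla\circ g^{-1}$. A connection \emph{preserves} a subspace or a $k[[t]]$-lattice $\Lambda$ if it maps $\Lambda$ to $\Lambda\otimes_k\Omega^1_k$. A basis $(e_i)$ of $V$ determines the connection for which it is horizontal. This connection preserves all the lattices $\bigoplus t^{m_i}k[[t]]e_i$; we say that these are diagonal in the basis. In particular, any two lattices are preserved by a common connection.

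The pairing
\[
\{X,Y\}=\Res\,\tr(X\wedge Y)\,\eta\ \in\ \Omega^2_k
\]
is alternating and invariant under $GL(V)$. For a closed polygon of connections, put
\[
\area(\nabla_1,\dots,\nabla_l)=\sum_{i\in\mathbb Z/l}\{\nabla_i-\nabla_0,\ \nabla_{i+1}-\nabla_0\}.
\]
This does not depend on the auxiliary connection $\nabla_0$. It is invariant under $GL(V)$, and additive when a polygon is cut along a diagonal. It vanishes in the following two cases.
\begin{itemize}
\item[(V1)] All vertices preserve one lattice.
\item[(V2)] All vertices preserve one full flag in $V$, and each vertex preserves some lattice.
\end{itemize}
The first is clear. In the second case the traces involve only the connections induced on the graded lines. A connection $d+X$ on $k((t))$ preserves some lattice only if $X$ is regular, so the residues vanish.

\begin{lemma}\label{lem-three}
Let $\Lambda_0,\Lambda_1,\Lambda_2$ be lattices, and let $\nabla_{ij}$ preserve both $\Lambda_i$ and $\Lambda_j$. Then $\area(\nabla_{01},\nabla_{12},\nabla_{02})=0$.
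\end{lemma}

\begin{proof}
If $\nabla_{01}$ is replaced by another choice $\nabla'_{01}$, the area changes by the areas of the triangles $(\nabla_{01},\nabla_{12},\nabla'_{01})$ and $(\nabla_{01},\nabla'_{01},\nabla_{02})$. Both vanish by (V1). Hence the area depends only on the lattices; call it $\mu(\Lambda_0,\Lambda_1,\Lambda_2)$. It is zero if the three lattices are diagonal in one basis.

Given four lattices, the six connections $\nabla_{ij}$ are the vertices of an octahedron, and the areas of its oriented faces add up to zero. Four faces have area zero by (V1). The other four give, up to sign, the values of $\mu$ on the four triples. So if $\mu$ vanishes on three of the triples, it vanishes on the fourth.

Choose lattices $\Lambda_1=\Gamma_0,\Gamma_1,\dots,\Gamma_l=\Lambda_2$, all diagonal in one basis, such that of two consecutive ones, one has colength one in the other. Then $\mu(\Lambda_1,\Gamma_i,\Gamma_{i+1})=0$. A vertex and an edge of the affine building lie in a common apartment, so $\Lambda_0,\Gamma_i,\Gamma_{i+1}$ are diagonal in some basis as well. Thus $\mu(\Lambda_0,\Gamma_i,\Gamma_{i+1})=0$. Starting from $\mu(\Lambda_0,\Lambda_1,\Gamma_0)=0$, induction gives $\mu(\Lambda_0,\Lambda_1,\Gamma_i)=0$ for all $i$.
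\end{proof}

Let $\Lambda=k[[t]]^m$. For $g\in GL(V)$ choose $\nabla$ preserving $\Lambda$ and $g\Lambda$, and set
\[
s(g)=\area(d,\nabla,gd).
\]
By (V1), this is independent of $\nabla$.

\begin{lemma}\label{lem-s}
\begin{enumerate}
\item $s(gg')=s(g)+s(g')+\area(d,\ gd,\ gg'd)$.
\item $s(g)=0$ if $g$ is upper or lower triangular.
\item Let $R\subset k$ be the local ring of a prime divisor on a smooth variety with function field $k$. If $g\in GL_m(R((t)))$, then $s(g)\in\Omega^2_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose connections $\nabla_{ij}$ for the lattices $\Lambda$, $g\Lambda$, $gg'\Lambda$, and consider the hexagon
\[
(d,\ \nabla_{01},\ gd,\ \nabla_{12},\ gg'd,\ \nabla_{02}).
\]
Cut it along the triangle $(\nabla_{01},\nabla_{12},\nabla_{02})$. By Lemma \ref{lem-three} and (V1), its area is zero. Cutting instead along $(d,gd,gg'd)$, we find that its area is $s(g)+s(g')-s(gg')+\area(d,gd,gg'd)$.

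(2) By (1) and (V2), $s$ is a homomorphism on each of the two triangular groups. It vanishes on $GL_m(k[[t]])$ and on diagonal matrices, since there one may take $\nabla=d$. Each triangular group is generated by its elements of these two kinds.

(3) The ring $R((t))=R[[t]][t^{-1}]$ is Euclidean, with respect to the valuation of the coefficient of the lowest power of $t$. Indeed, long division either reaches a remainder of smaller norm or converges $t$-adically to an exact quotient. So $g$ is a product of elementary and diagonal matrices over $R((t))$. By (1) and (2), $s(g)$ is a sum of areas of triangles whose vertices are defined over $R((t))$.
\end{proof}

\subsection{Isotropy and regularity}
\label{sec-residue}

Let $X$ be a smooth projective curve with a holomorphic one-form $\eta$, and let $D\subset X$ be finite and non-empty. Let $E$ be a vector bundle on $X_k$ with an automorphism $\varphi$ over the affine curve $(X\setminus D)_k$. Choose a connection $\nabla$ on $E$ over this affine curve, again differentiating only along $k$.

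At each $p\in D$ choose a formal connection $\nabla_p$ which is \emph{adapted}: both $\nabla_p$ and $\varphi\nabla_p$ preserve the lattice given by $E$. Put
\[
Q_p(\nabla',\nabla'')=\area_p(\nabla',\nabla'',\varphi\nabla'',\varphi\nabla'),\qquad
\Omega(E,\varphi)=\sum_{p\in D}Q_p(\nabla,\nabla_p)\ \in\ \Omega^2_k .
\]
A triangle and its image under $\varphi$ have the same area. Therefore
\[
Q_p(\nabla',\nabla'')+Q_p(\nabla'',\nabla''')=Q_p(\nabla',\nabla''').
\]
With the residue theorem, this shows that $\Omega$ is independent of $\nabla$.

Trivialize $E$ over the formal disc at $p$. Let $d_p$ be the trivial connection and $\varphi_p$ the matrix of $\varphi$. The triangle $(d_p,\nabla_p,\varphi\nabla_p)$ has area zero by (V1), so $Q_p(d_p,\nabla_p)=s(\varphi_p)$. We get
\begin{equation}\label{eq-star}
\Omega(E,\varphi)=\sum_{p\in D}\big(Q_p(\nabla,d_p)+s(\varphi_p)\big).
\end{equation}
In particular, $\Omega$ is independent of the $\nabla_p$. Pulling back $E$, $\varphi$ and $\eta$ by a finite map $f:X'\to X$ multiplies $\Omega$ by $\deg f$, because adapted connections pull back to adapted connections.

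A family of pairs in $\cM(\orb)$ over a smooth irreducible variety $S$ gives a $2$-form $\omega_S$ on $S$, the pull-back of $\omega$ by the Kodaira--Spencer map.

\begin{thm}\label{thm-residue}
\begin{enumerate}
\item If $\chr$ is constant on $S$, then $\omega_S=0$.
\item Let $R$ be the local ring of a prime divisor on a smooth birational model of $S$. If the generic member of the family extends to an $R$-point of $\bM(\orb)$, then $\omega_S\in\Omega^2_R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=\CC(S)$. Choose a connection $\nabla$ along $k$ on $P$ over $\Sigma^0_k$. At $p\in D$ write $\varphi=g_1t^{\lambda_p}g_2$ with $g_1,g_2\in G(k[[t]])$. The connection $\nabla_p=g_2^{-1}d$ and its image $\varphi\nabla_p=g_1d$ are both regular.

The Kodaira--Spencer class is the obstruction to a global connection along $k$ which is invariant under $\varphi$. Up to sign, it is represented by
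\[
a_p=\nabla_p-\nabla,\qquad\beta=\varphi\nabla-\nabla,\qquad e_p=\varphi\nabla_p-\nabla_p .
\]
With origin $\nabla$, the quadrilateral defining $Q_p(\nabla,\nabla_p)$ has vertices $0$, $a_p$, $\varphi a_p+\beta$, $\beta$. Its area is $\{\varphi a_p+\beta,\ \beta-a_p\}$. So if $\kappa$ is replaced in (\ref{eq-omega}) by the trace form of a representation, the right hand side becomes $\Omega(E,\varphi)$, where $E$ is the associated vector bundle.

Every invariant symmetric form is a linear combination of trace forms: use the characters of $G$ and the simple summands of $\fg$. It is therefore enough to prove both statements for the forms $\Omega(E,\varphi)$.

(1) The characteristic polynomial of $\varphi$ on $E$ has coefficients in $\CC(\Sigma)$. Pull back to a finite cover $X\to\Sigma$, defined over $\CC$, on which it splits. Then $E$ has a full flag of subbundles preserved by $\varphi$, and $\varphi$ acts on the graded pieces by functions in $\CC(X)$.

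Choose $\nabla$ and the local trivializations in (\ref{eq-star}) compatibly with the flag. Then $s(\varphi_p)=0$ by Lemma \ref{lem-s}(2). The area $Q_p(\nabla,d_p)$ can be computed on the graded line bundles. There $\varphi$ fixes every connection, because $d$ annihilates $\CC(X)$. The quadrilateral degenerates to $(\nabla,d_p,d_p,\nabla)$, whose area is zero.

(2) Now $E$ is defined on $\Sigma_R$, and $\varphi$ is an automorphism over the affine scheme $\Sigma^0_R$. We can choose $\nabla$ and the local trivializations over $R$. Every term of (\ref{eq-star}) then lies in $\Omega^2_R$, by Lemma \ref{lem-s}(3).
\end{proof}

\section{The fibers of the invariant polynomial map}
\label{sec-fibers}

We deduce the dimension of the fibers from their isotropy. We then show that, when $\orb$ is full, the general point of a component of a fiber has no non-central semisimple automorphisms.

Let $\cZ$ be a reduced, irreducible, locally closed substack of $\cM(\orb)$. By generic flatness of the inertia, a dense open substack of $\cZ$ is a gerbe over a smooth variety, and this gerbe has sections \'etale locally. At a general point, the tangent space $T\cZ\subset\HH^1(\cT)$ therefore has three properties. It is the image of the Kodaira--Spencer map of a smooth family in $\cZ$. The automorphism group acts trivially on it. Its dimension is $\dim\cZ+h^0$.

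\begin{prop}\label{prop-flat}
\begin{enumerate}
\item For any $\orb$, the fibers of $\chr$ in $\cM(\orb)$ have dimension at most $n$.
\item If $\orb$ is full, then $\bM(\orb)$ is Cohen--Macaulay of pure dimension $2n+z$, and the morphism (\ref{eq-h}) is flat. Its non-empty fibers have pure dimension $n$, and $\cM(\orb)$ is dense in each of them.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\cZ$ be a reduced irreducible component of a fiber. By Theorem \ref{thm-residue}(1), $T\cZ$ is isotropic at a general point. Equation (\ref{eq-h1}) gives $\dim\cZ+h^0\leq n+h^0$.

(2) Apply (1) to all $\orb'\leq\orb$. The fibers of $h$ have dimension at most $n$, and they meet the complement of $\cM(\orb)$ in dimension at most $n-1$. The target of $h$ is smooth of dimension $n+z$. So equality holds in Lemma \ref{lem-lower}, and the fibers have pure dimension $n$. An equidimensional morphism from a Cohen--Macaulay source to a smooth target is flat.
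\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}(1)]
Isotropy is Theorem \ref{thm-residue}(1). To compute the dimension we may assume, by Lemma \ref{lem-product}, that $G$ is a torus or a simple adjoint group. For a torus, a fiber is the moduli space of bundles of type $c$, which is isomorphic to $\Sigma^z$. For a simple group with $\orb=0$, the moduli space has dimension zero by (\ref{eq-h1}). For a simple group with $\orb\neq0$, the data is full and Proposition \ref{prop-flat}(2) applies.
\end{proof}

\begin{lemma}\label{lem-simple}
Let $\orb$ be full, and let $\cZ$ be an irreducible component of a fiber of $\chr$ in $\cM(\orb)$. Assume that the general pair of $\cZ$ is infinitesimally simple, or that its automorphism $\varphi$ is generically regular semisimple. Then the general pair of $\cZ$ is simple.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of a general pair of $\cZ$. The characteristic polynomial of $\Ad_\sigma$ is constant on $\Sigma$. Moreover, $\Ad_\sigma$ is semisimple. In the first case it has finite order. In the second case $\sigma$ lies generically in a group whose identity component is a torus. So $\cE$ and $\cT$ split into eigenspaces for $\sigma$.

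Since $\dim\cZ=n$, the subspace $T\cZ$ is Lagrangian. The automorphism $\sigma$ acts trivially on it, and hence on its dual $\HH^1(\cT)/T\cZ$. Being semisimple, $\sigma$ acts trivially on $\HH^1(\cT)$.

Let $\cE'\subset\cE$ be the sum of the eigenbundles with eigenvalue different from $1$. We have shown that $[\cE'\to\cE'+\varphi\cE']$ has no first hypercohomology. Its Euler characteristic is minus the length of $(\cE'+\varphi\cE')/\cE'$. Hence $\varphi\cE'\subset\cE'$.

In each fiber of $\cE$, the Lie subalgebra generated by $\cE'$ is normalized by $\cE'$ and by the $\sigma$-invariants. It is thus an ideal, namely the sum of the simple factors on which $\sigma$ acts non-trivially. So $\varphi$ preserves the subbundle of $\cE$ belonging to these factors, which means that every $\lambda_p$ projects to zero in them. As $\orb$ is full, there are no such factors, and $\sigma$ is central.
\end{proof}

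\begin{rem}\label{rem-orbifold}
The results of \cite{HM} are stated for simple pairs, and they extend to our orbifold as follows. At an infinitesimally simple pair, $h^1-h^0=2n+z$. So $\cM(\orb)$ is smooth there, by Lemma \ref{lem-lower}. The form $\omega$ is closed on families of simple pairs \cite[Theorem 4.7]{HM}. For full $\orb$ these are dense in $M(G,c,\orb)$, by Lemma \ref{lem-simple}. Closedness for arbitrary $\orb$ follows from Lemma \ref{lem-product}.
\end{rem}

\section{The general fiber}
\label{sec-general}

In Sections \ref{sec-basepoints}--\ref{sec-connected} we assume that $\orb$ is full, $\tau$ is admissible, and $(\orb,\tau)$ is not exceptional. We first show that the general spectral cover is as good as it would be for very ample data. We then prove that the general fiber is connected. The exceptional data are treated in Section \ref{sec-exceptional}.

\subsection{Base points}
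\label{sec-basepoints}

Let $x\in\Sigma$, with local coordinate $t$, and put $\lambda=\lambda_x$; this is zero if $x\notin D$. We say that $b\in B_\tau$ is \emph{good at $x$} if a branch of $b$ near $x$ has the form $\chi(t^\lambda a(t))$, where $a$ is a holomorphic map to $\tT$ and $\alpha(a(0))\neq1$ for all roots $\alpha$ with $\pr{\alpha}{\lambda}=0$. Let
\[
I_x=\{i\ :\ L_i\cong\cO(x)\}.
\]
All $L_i$ have positive degree, so $I_x$ is the set of indices for which $x$ is a base point of $L_i$.

\begin{lemma}\label{lem-chain}
If $i\in I_x$, then $\pr{\alpha_i}{\lambda_x}=0$.
\end{lemma}

\begin{proof}
Suppose not. Work in the simple factor containing $\alpha_i$, of rank $l$. The projection of $|\orb|$ to it is $\nu=\sum n_j\alpha_j^\vee$, where the $n_j$ are positive integers and $n_i=1$. For each vertex $j$ with $n_j=1$, dominance of $\nu$ gives
\[
\sum_{j'\neq j}\big|\pr{\alpha_j}{\alpha_{j'}^\vee}\big|\,n_{j'}\leq2,
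\]
and the inequality is strict for $j=i$.

So if $l>1$, then $i$ has a single neighbor $i'$, with $n_{i'}=1$ and $\pr{\alpha_i}{\alpha_{i'}^\vee}=-1$. Apply the inequality at $i'$ and continue along the diagram. We find that the diagram is a chain starting at $i$, and that all $n_j$ equal $1$. All edges are simple, except that the last may be double with its long root at the end. Thus the type is $A_l$ or $C_l$, and $\nu=\theta^\vee$. We may number the vertices so that $i=1$. Then $\chi_1$ is the character of a faithful representation of this factor.

Let $f$ be a non-zero section of $L_1$. As a section, it vanishes at $x$ and nowhere else.

In type $C_l$ with $l\geq2$, the co-character $\theta^\vee$ is a fundamental co-weight. So the projection of $\orb$ is $\theta^\vee\cdot x$.

In type $A_l$ we have $\theta^\vee=\varpi_1^\vee+\varpi_l^\vee$, so the projection of $\orb$ is $\varpi_1^\vee\cdot x+\varpi_l^\vee\cdot y$ for some $y$. Since $\pr{\varpi_1}{\varpi_1^\vee}=l/(l+1)$ and $\pr{\varpi_1}{\varpi_l^\vee}=1/(l+1)$, the rational function $f^{l+1}$ on $\Sigma$ has divisor $x-y$. Hence $y=x$.

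In both cases the projection is $\theta^\vee\cdot x$, and the multivalued function $f$ has no zeros or poles. It is therefore locally constant, and the central character of $\chi_1$ is trivial on the monodromy of $\tau$. This says that $(\orb,\tau)$ is exceptional, a contradiction.
\end{proof}

The next lemma is a vanishing familiar from the Verlinde formula.

\begin{lemma}\label{lem-verlinde}
A simply connected simple group has a regular semisimple element $a$ at which the characters of all irreducible representations with highest weight $\varpi$ satisfying $\pr{\varpi}{\theta^\vee}=1$ vanish. The characters of their duals vanish at $a$ as well.
\end{lemma}

\begin{proof}
Normalize the invariant form by $(\theta,\theta)=2$, put $q=\pr{\delta}{\theta^\vee}+1$, and define $a$ by $\mu(a)=\exp(2\pi\sqrt{-1}\,(\mu,\delta)/q)$ for all weights $\mu$. For a positive root, $0<(\alpha,\delta)<q$. So $a$ is regular.

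If $\pr{\varpi}{\theta^\vee}=1$, then $s_\theta(\varpi+\delta)=\varpi+\delta-q\theta$. The number $(w\theta,\delta)=\pr{\delta}{w\theta^\vee}$ is an integer for every $w$. Hence the terms of $w$ and $ws_\theta$ cancel in the numerator of Weyl's character formula at $a$. The condition on $\varpi$ is preserved by duality.
\end{proof}

\begin{prop}\label{prop-good}
For each $x\in\Sigma$, the general $b\in B_\tau$ is good at $x$.
\end{prop}

\begin{proof}
The central component of $b$ imposes no condition. Write the other components as $b_i=t^{-\pr{\varpi_i}{\lambda}}u_i(t)$. As $b$ varies, the vector $(u_i(0))$ ranges over the subspace
\[
Y_x=\{y\in\CC^r\ :\ y_i=0\text{ for }i\in I_x\}.
\]
Let $L\subset G^{sc}$ be the Levi subgroup centralizing $\lambda$. For $a\in T^{sc}$, the function $t^{\pr{\varpi_i}{\lambda}}\chi_i(t^\lambda a)$ is a polynomial in $t$. Its constant term $\chi_i^L(a)$ is the character of the irreducible representation of $L$ with lowest weight $-\varpi_i$.

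These characters, together with the inverses of the one-dimensional ones, freely generate $\CC[T^{sc}]^{W_L}$. So $\chi^L=(\chi^L_i)$ identifies $T^{sc}/W_L$ with an open subset of $\CC^r$, and $\chi^L$ is \'etale at the elements which are regular in $L$. Their image $U$ is open. By the implicit function theorem, $b$ is good at $x$ whenever $(u_i(0))\in U$. It remains to show that $U$ meets $Y_x$.

By Lemma \ref{lem-chain}, each $i\in I_x$ is a vertex of a simple factor $H$ of the derived group of $L$. The sum $\nu_H=\sum_{j\in H}n_j\alpha_j^\vee$ is non-zero. It is dominant for $H$, since omitting the other simple co-roots from $|\orb|$ can only increase its pairings with the simple roots of $H$. The smallest non-zero dominant element of the co-root lattice of $H$ is $\theta_H^\vee$. Therefore
\[
1\leq\pr{\varpi_i}{\theta_H^\vee}\leq\pr{\varpi_i}{\nu_H}=n_i=1.
\]
Let $a$ be the product, over the simple factors of the derived group of $L$, of the elements of Lemma \ref{lem-verlinde}. Then $a$ is regular in $L$, and $\chi^L(a)\in U\cap Y_x$.
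\end{proof}

\subsection{The spectral cover}

The function $\disc=\prod_{\alpha\in\Phi}(1-\alpha)$ descends to $\tT/W$ and depends only on the factor $\CC^r$. Let $\Delta$ be its zero divisor. Let $\Delta^\circ\subset\Delta$ be the image of the points of $\tT$ at which exactly one pair $\pm\alpha$ of roots takes the value $1$. The set $\Delta\setminus\Delta^\circ$ has codimension at least two in $\tT/W$.

Near such a point $a$, write the elements of $\tT$ as $\zeta\,\alpha^\vee(u)$, with $\zeta\in\ker\alpha$ near $a$ and $u$ near $1$. The stabilizer of $a$ is $\{1,s_\alpha\}$. So
\begin{equation}\label{eq-coordinates}
(\zeta,\ u+u^{-1})
\end{equation}
are local coordinates on $\tT/W$, and $\disc$ is a unit times $u+u^{-1}-2$.

A point of $T/W$ is \emph{strongly regular} if it is a free $W$-orbit. If $\bar b$ is generically strongly regular, let $C_b\to\Sigma$ be the smooth projective $W$-cover obtained by pulling back $T\to T/W$.

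\begin{prop}\label{prop-cover}
There is a dense $K$-invariant open subset $B^\circ\subset B_\tau$ such that every $b\in B^\circ$ has the following properties.
\begin{enumerate}
\item $b$ is good at the points of $D$ and at the base points of the $L_i$.
\item Over $\Sigma^0$, the map $b$ meets $\Delta$ only along $\Delta^\circ$, and transversally.
\item The image of each connected component of $\Sigma_\tau$ meets each irreducible component of $\Delta$.
\item $\bar b$ is generically strongly regular, and $C_b$ is connected.
\end{enumerate}
Moreover, the set of $b$ with $\disc(b)$ identically zero has codimension at least two in $B_\tau$.
\end{prop}

\begin{proof}
Property (1) is Proposition \ref{prop-good}. It implies that $b$ avoids $\Delta$ over the base points in $\Sigma^0$. Let $\Sigma^1\subset\Sigma^0$ be the complement of the base points. For $x\in\Sigma_\tau$ lying over $\Sigma^1$, the evaluation $ev_x:B_\tau\to\tT/W$ is a trivial bundle of affine spaces. So the total evaluation map is smooth over $\Sigma^1$, and (2) follows by generic smoothness.

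(3) Let $f$ be an irreducible factor of $\disc$ in $\CC[T^{sc}]^W$. For a Laurent polynomial $g$ on $T^{sc}$, the order of $g(t^{\lambda_p}a(t))$ is at least the minimum of $\lambda_p$ on the Newton polytope of $g$. Both quantities are additive in products. They are equal for $g=\disc$ by goodness, so they are equal for $g=f$.

The Newton polytope of $f$ is $W$-invariant and is not a point. Hence it contains the origin in its relative interior, and it spans the weight space of a non-empty set of simple factors. Since $\orb$ is full, the minimum is negative for some $p$. Thus $f(b)$ has a pole over some point of $D$ and no zeros over $D$. It must vanish somewhere on each component of $\Sigma_\tau$.

(4) Let $U\subset B_\tau\times\Sigma^1$ be the dense open set where $\bar b(x)$ is strongly regular. It carries an unramified $W$-cover. The restriction of this cover to $U\cap(B_\tau\times\{x\})$ is connected, being open in a bundle of affine spaces over $\tT$. So the cover is connected.

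Over a dense open subset of $B_\tau$, the projection from $U$ is a topological fiber bundle with connected fibers. The homotopy sequence shows that the monodromy group of $C_b\to\Sigma$ is normal in $W$ for general $b$. By (2), (3) and (\ref{eq-coordinates}), it contains a reflection from every conjugacy class. So it equals $W$.

For the last assertion, suppose that $\disc(b)$ vanishes identically for all $b$ in an irreducible hypersurface $Y$. Let $X$ be a connected component of the part of $\Sigma_\tau$ over $\Sigma^1$. Then $Y\times X$ maps into one irreducible component $\Delta'$ of $\Delta$. For each $x\in X$, the hypersurface $ev_x^{-1}(\Delta')$ is irreducible, so it equals $Y$. Hence $b(X)$ misses $\Delta'$ for all $b\notin Y$. This contradicts (1) and (3).
\end{proof}

\subsection{Connectedness}
\label{sec-connected}

\begin{prop}\label{prop-connected}
For $b\in B^\circ$ and any $c$, the fiber of $\chr$ over $\bar b$ in $\bM_{c,\tau}(\orb)$ is non-empty and connected. It consists of stable simple pairs with singularities exactly $\orb$.
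\end{prop}

\begin{proof}
\textbf{Step I: adelic description.} Let $F=\CC(\Sigma)$, with completions $F_x\supset\cO_x$. Over $F$ and over $F_x$, every homogeneous space of a connected linear group has a rational point \cite[III.2.3--2.4]{Se}. So there is $\gamma\in G(F)$ with invariants $\bar b$, unique up to conjugation, and every $G$-bundle is generically trivial. The centralizer $J$ of $\gamma$ is a torus, split by $C_b$. Put
\[
X_x=\big\{g\in G(F_x)/G(\cO_x)\ :\ g^{-1}\gamma g\in\overline{G(\cO_x)\,t^{\lambda_x}\,G(\cO_x)}\big\}.
\]
The pairs in $\bM(\orb)$ over $\bar b$, of all types $c$, form the quotient by $J(F)$ of the restricted product of the $X_x$. All of them have invariant $\tau$. Indeed, $K$ acts freely on $\tT/W$ over the strongly regular locus, so the lifts of $\gamma$ correspond to the lifts of $\bar b$.

\medskip\noindent
\textbf{Step II: each $X_x$ is a single $J(F_x)$-orbit.} First let $x\in\Sigma^0$, and lift $\gamma$ to $\tG(F_x)$. Steinberg's section gives an element of $\tG(\cO_x)$ with the same invariants, so $X_x$ is non-empty.

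Any such element $\psi$ has regular reduction. Otherwise $1-\Ad_{\psi(0)}$ would have rank at most $|\Phi|-2$. Since $\disc(\psi)$ is the sum of the principal minors of size $|\Phi|$ of $1-\Ad_\psi$, it would vanish to order at least two, contrary to Proposition \ref{prop-cover}(2). The conjugation map
\[
\tG\times\tG_{reg}\longrightarrow\tG_{reg}\times_{\tT/W}\tG_{reg}
\]
is smooth and surjective. So any two such elements $\psi$ are conjugate over $\cO_x$, which is the claim. The same argument applies over a small analytic disc.

Now let $x\in D$ and $\lambda=\lambda_x$. The argument here is a case of the Hodge--Newton decomposition of \cite{KV}. By goodness we may assume $\gamma=t^\lambda a$ with $a\in T(\cO_x)$. Let $U^-$ be the unipotent group of the negative roots. By the Iwasawa decomposition, each $T(F_x)$-orbit in $X_x$ contains a point represented by some $u\in U^-(F_x)$.

In the affine Grassmannian, the $U^-(F_x)$-orbit of $t^\lambda$ meets the Schubert variety of $\lambda$ only in the point $t^\lambda$ \cite[Section 3]{MV}. Hence $\gamma^{-1}u^{-1}\gamma u\in U^-(\cO_x)$. On the graded pieces of the filtration of $U^-$ by height, the map $u\mapsto\gamma^{-1}u^{-1}\gamma u$ multiplies the coordinate of a negative root $\alpha$ by $1-\alpha(\gamma)^{-1}$. This is a unit of $\cO_x$ if $\pr{\alpha}{\lambda}<0$. By goodness, it is also a unit if $\pr{\alpha}{\lambda}=0$. Induction on the height gives $u\in U^-(\cO_x)$. This proves the claim, and shows that the singularity at $x$ is exactly $\lambda$.

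\medskip\noindent
\textbf{Step III: stability and simplicity.} A parabolic subgroup over $F$ which contains $\gamma$ contains $J$. If it is proper, it gives a non-central co-character of $T$ fixed by the monodromy group, which is $W$. There is no such co-character, so all our pairs are stable.

By Step II they form one orbit of the adelic group of $J$. Since $J$ is commutative, they all have the same automorphism group. By Lemma \ref{lem-simple} this group is $Z$.

\medskip\noindent
\textbf{Step IV: modifications.} Fix one pair in the fiber, and let $J_x\subset J(F_x)$ be the stabilizer of its component in $X_x$. This is an open subgroup. Let $S\subset\Sigma$ be the union of $D$ and the branch points of $C_b$, and let $C^\circ\subset C_b$ be the inverse image of $\Sigma\setminus S$.

The norm map from the Weil restriction of $T$ along $C_b\to\Sigma$ onto $J$ has a torus as kernel. So it is surjective on $F_x$-points, and weak approximation on $C_b$ shows that $J(F)$ is dense in $\prod_{x\in S}J(F_x)$. Every pair in the fiber is therefore obtained from the fixed one by an adele which is trivial on $S$.

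A point $y\in C^\circ$ over $x$ identifies $J$ with $T$ near $x$, and $J(F_x)/J_x$ with $X_*(T)$. So every pair is the modification of the fixed one by a divisor $\sum\nu_j\cdot y_j$ on $C^\circ$ with coefficients in $X_*(T)$. Such modifications vary holomorphically with the $y_j$, also when points collide: locally one reglues along a circle by $\prod(t-t_j)^{\nu_j}$.

The curve $C^\circ$ is connected. Hence the connected component containing the modified pair depends only on $\nu=\sum\nu_j$. With a suitable sign convention, the modification adds to $c$ the class of $\nu$ in $\pi_1(G)$. In particular, every $c$ occurs. It remains to show that the component does not change when a co-root is added to $\nu$.

\medskip\noindent
\textbf{Step V: co-roots.} Let $\alpha$ be any root. By Proposition \ref{prop-cover}(3), some ramification point of $C_b$ is fixed by $s_\alpha$. Let $\iota:SL(2)\to\tG$ be the root homomorphism of $\alpha$.

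By Step II and (\ref{eq-coordinates}), any pair in the fiber can be trivialized on a disc around the corresponding branch point so that $\varphi$ is the image of $\zeta(t)\,\iota(\psi(t))$. Here $\zeta$ takes values in $\ker\alpha$, and $\psi$ is a companion matrix in $SL(2)$ such that $\tr\psi-2$ has a simple zero. Let $A$ be the traceless part of $\psi$. Then $A^2$ is a scalar function with a simple zero, and we take this function as the coordinate $t$.

For small $\epsilon\in\CC$, put
\[
j_\epsilon=(\epsilon-A)(\epsilon+A)^{-1}.
\]
This matrix has determinant one, commutes with $\psi$, and is holomorphic for $t\neq\epsilon^2$. Regluing by $\iota(j_\epsilon)$ along a fixed circle gives a holomorphic family of pairs in the fiber. Since $j_0=-1$, the member at $\epsilon=0$ is isomorphic to the original pair. For $\epsilon\neq0$ the eigenvalues of $j_\epsilon$ are $(\epsilon\mp\sqrt t)/(\epsilon\pm\sqrt t)$. So that member is the modification by $\alpha^\vee\cdot y$, for one of the two points $y$ over $t=\epsilon^2$ near the ramification point. This completes the proof.
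\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}(2)]
Over $B^\circ/K$ all pairs are stable and have the same automorphism group, so they are closed points of the semistable stack. Hence $M(G,c,\orb,\tau)$, $M^\circ$ and $\overline M$ coincide over $B^\circ/K$, and $\chr$ is projective there. After shrinking $B^\circ$, the group $K$ acts freely on it and $\chr$ is smooth over $B^\circ/K$.

The fibers are connected and Lagrangian. Their tangent bundles are isomorphic to their conormal bundles, which are trivial. A connected projective manifold with trivial tangent bundle is an abelian variety.

The morphism $h$ is flat, hence open. So any two non-empty open substacks of $\bM_{c,\tau}(\orb)$ meet a common fiber over $B^\circ/K$. This fiber is irreducible, so they meet each other. Thus $\bM_{c,\tau}(\orb)$ is irreducible, and so is $M(G,c,\orb,\tau)$.
\end{proof}

\subsection{The exceptional data}
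\label{sec-exceptional}

\begin{prop}\label{prop-exceptional}
Let $G$ be adjoint of type $A_l$ or $C_l$, let $\orb=\theta^\vee\cdot p$, and let $\tau$ be trivial. For every $c$, the reduced general fiber of $M(G,c,\orb,\tau)\to B_\tau/K$ is an infinite disjoint union of abelian varieties isogenous to $\Sigma^l$.
\end{prop}

\begin{proof}
All $L_i$ equal $\cO(p)$. So $N=l$, and $B_\tau=\tT/W$ consists of constant maps. Let $a\in\tT$ be general. We assume that its eigenvalues in the standard representation are distinct, that the values $\alpha(a)$ are distinct and different from $1$, and that its image in $T/W$ is strongly regular.

A $T$-bundle of type $c$, with the constant automorphism $a$, gives a point of $\bM_{c,\tau}(\orb)$ over $a$. By Proposition \ref{prop-flat} and Lemma \ref{lem-simple}, the fiber in $M(G,c,\orb,\tau)$ is non-empty, and simple pairs are dense in it.

For a pair in this fiber, let $\tilde\varphi$ be the unique lift of $\varphi$ with invariants $\chi(a)$. It defines a reduction of $P$ to $T$ over $\Sigma\setminus\{p\}$. So $T$-valued functions act on the pair over this open set.

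In the standard representation, $\tilde\varphi$ has a simple pole at $p$ with residue of rank one. Hence all minors of $y-\tilde\varphi$ have at most simple poles. The determinant of $y-\tilde\varphi$ is constant on $\Sigma$, so the resolvent and the spectral projectors $\pi_j$ have at most simple poles as well. A germ of a $\tT$-valued function $u$ with $u(p)=1$ acts as $1+\sum(u_j-1)\pi_j$, where the $u_j$ are its eigenvalues. This operator and its inverse are regular at $p$.

We can therefore twist the pair by any $T$-bundle with a trivialization of its fiber at $p$. These bundles form the group $X_*(T)\otimes\Pic(\Sigma)$. Twisting preserves the singularities, the invariant polynomials and the automorphism group. It preserves $c$ if the degree lies in the co-root lattice. It tensors the eigenline subbundle of $P\fg$ with eigenvalue $\alpha(a)$ by the line bundle associated to $\alpha$.

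So the identity component $\Sigma^l$ acts on the fiber with finite stabilizers. The fiber has pure dimension $l$, and so does every orbit. The orbits are therefore its irreducible components, and they are pairwise disjoint. They consist of simple pairs. There are infinitely many of them, since the degrees of the eigenline subbundles are unbounded.
\end{proof}

\begin{example}\label{ex-sl2}
Let $G=SL(2)$ and $\orb=\alpha^\vee\cdot p$. The trace of $\varphi$ has at most one simple pole, so it is constant. If it differs from $\pm2$, the rank two bundle $E$ has two eigenline subbundles $E_1$ and $E_2$. The length of $E/(E_1\oplus E_2)$ is the order of the pole of $\varphi$, which is one. Hence $E_2\cong E_1^{-1}(-p)$, the pair is determined by $E_1$, and the fiber is the whole of $\Pic(\Sigma)$. None of these pairs is stable. None lies in the open set $M_{reg}$ of \cite{HM}, since the two eigenlines meet at $p$.
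\end{example}

\begin{proof}[Proof of Theorem \ref{thm-B}(1) and (3)]
Let $\tau$ be admissible. By Propositions \ref{prop-connected} and \ref{prop-exceptional}, the moduli space of each factor of $G^\flat$ is non-empty and dominates its base. By Lemma \ref{lem-product}, $M(G,c,\orb,\tau)$ is non-empty. Together with Lemmas \ref{lem-tau} and \ref{lem-simple}, this proves (1). If one factor is exceptional, the general fiber for $G^\flat$ has infinitely many components. Lemma \ref{lem-product} gives the same for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}(2)]
Fix $\tau$ and consider the factors of $G^\flat$. For the torus, all fibers are abelian varieties. For a simple factor on which $\orb$ vanishes, the moduli space is a discrete set of points with finite automorphism groups. For any other simple factor, Theorem \ref{thm-B}(2) or Proposition \ref{prop-exceptional} applies over a dense open subset of the base. Its inverse image is dense, because $h$ is open.

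So the moduli space for $G^\flat$ has a dense open subset which is a union of components of fibers. With its reduced structure, each of these is the product of an abelian variety $A$ and the classifying stack of a finite group. The coarse space of a connected finite \'etale cover of such a product is a finite \'etale cover of $A$, hence an abelian variety. Now apply Lemma \ref{lem-product}.
\end{proof}

\section{The moduli space of semistable pairs}
\label{sec-semistable}

We prove Theorem \ref{thm-C} in this section. Throughout, $\orb$ is full, $\tau$ is admissible, and $(\orb,\tau)$ is not exceptional. We first prove normality, and then bound the part of each fiber which lies outside $M^\circ$.

\begin{lemma}\label{lem-normal}
The stack $\bM_{c,\tau}(\orb)$ is normal.
\end{lemma}

\begin{proof}
It is Cohen--Macaulay, and it is smooth at the infinitesimally simple pairs of $\cM(\orb)$. By Serre's criterion it suffices to show that no irreducible divisor $\cZ$ avoids these pairs.

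Such a divisor would lie over the complement of $B^\circ$, by Proposition \ref{prop-connected}. All fibers of $h$ have dimension $n$. So $\cZ$ would dominate a hypersurface in the base, and would contain an irreducible component of the fiber over a general point $b$ of that hypersurface. By the last assertion of Proposition \ref{prop-cover}, $b$ is generically regular semisimple. Proposition \ref{prop-flat} and Lemma \ref{lem-simple} then show that this component contains simple pairs of $\cM(\orb)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-boundary}
The complement of $M^\circ$ meets every fiber of $\overline M\to B_\tau/K$ in dimension at most $N-1$.
\end{lemma}

\begin{proof}
Represent points of $\overline M$ by closed points of the semistable stack. Those which are infinitesimally simple with singularities $\orb'<\orb$ depend, within a fiber, on at most $n(\orb')+z\leq N-1$ parameters, by Theorem \ref{thm-A}(1). Those which are infinitesimally simple but not simple, with singularities $\orb$, depend on at most $N-1$ parameters, by Lemma \ref{lem-simple}.

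Let $(P,\varphi)$ be a closed point which is not infinitesimally simple. Its automorphism group is reductive, so a maximal torus $S$ of that group is not central in $G$. The action of $S$ reduces the pair to a proper Levi subgroup $L$, the centralizer of the image of $S$ in $G$. The automorphism group of the reduced pair is the centralizer of $S$ in $\Aut(P,\varphi)$. Its identity component is $S$, which lies in the center of $L$. So the $L$-pair is infinitesimally simple.

Let $\orb_L$ be its singularity data, and let $n_L$ and $z_L$ be the corresponding integers for $L$. We claim that
\begin{equation}\label{eq-levi}
n_L+z_L\leq N-1 .
\end{equation}
Let $\mathcal Y$ be an irreducible component, through our pair, of the stack of $L$-pairs with singularities $\orb_L$. Extension of the structure group maps $\mathcal Y$ to $\bM_{c,\tau}(\orb)$, and hence to $B_\tau/K$. By Lemma \ref{lem-lower} for $L$, we have $\dim\mathcal Y\geq2n_L+z_L$. The map $T/W_L\to T/W$ is finite, so Proposition \ref{prop-flat}(1) for $L$ shows that the fibers of $\mathcal Y\to B_\tau/K$ have dimension at most $n_L$. The image therefore has dimension at least $n_L+z_L$. It avoids $B^\circ/K$, over which all pairs are simple. This proves (\ref{eq-levi}).

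By Theorem \ref{thm-A}(1) for $L$, the infinitesimally simple $L$-pairs with singularities $\orb_L$ over a given point of $B_\tau/K$ depend on $n_L+z_L$ parameters. There are countably many choices of $L$, of $\orb_L$ and of the topological type. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
The semistable locus is a non-empty open substack of an irreducible normal stack. So $\overline M$ is an irreducible normal variety. It contains $M^\circ$, and has dimension $2N$.

The morphism $\chr$ is projective and dominant, hence surjective. Its general fiber is connected and $B_\tau/K$ is normal, so all fibers are connected by Stein factorization. Every irreducible component of a fiber has dimension at least $2N-N=N$. By Lemma \ref{lem-boundary} it meets $M^\circ$. By Theorem \ref{thm-A}(1) it is Lagrangian there, of dimension $N$.

The complement of $M^\circ$ lies over the complement of $B^\circ/K$. By Lemma \ref{lem-boundary} its dimension is at most $2N-2$. Hence $\omega$ extends from $M^\circ$ to a closed $2$-form on the smooth locus of $\overline M$. The extension is non-degenerate, since $\omega^N$ has no zeros in codimension one.

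Let $Y\to\overline M$ be a resolution, and let $R$ be the local ring of a prime divisor of $Y$. There is a discrete valuation ring $R'$, dominating $R$ in a finite extension of $\CC(Y)$, such that $\operatorname{Spec}R'\to\overline M$ lifts to $\bM(\orb)$. The generic point of the lift lies over $M^\circ$. By Theorem \ref{thm-residue}(2), the pull-back of $\omega$ belongs to $\Omega^2_{R'}$.

In suitable analytic coordinates at a general point of the divisor, the extension has the form $(y_1,y_2,\dots)\mapsto(y_1^e,y_2,\dots)$. A form with a pole along the divisor still has a pole after such a pull-back. So $\omega\in\Omega^2_R$. Thus $\omega$ is regular on $Y$, and $\overline M$ has symplectic singularities.

In particular, $\overline M$ is Cohen--Macaulay. If $G'$ is simply connected, then $K$ embeds in $Z^0$ and acts freely on $Z_\tau$. The base $B_\tau/K$ is then smooth, and the equidimensional morphism $\chr$ is flat.
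\end{proof}

\begin{thebibliography}{AHH}

\bibitem[Al]{Al} J. Alper: \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth: \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[Be]{Be} A. Beauville: \emph{Symplectic singularities}, Invent. Math. 139 (2000).

\bibitem[Bo]{Bo} A. Bouthier: \emph{La fibration de Hitchin--Frenkel--Ng\^o et son complexe d'intersection}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[Ch]{Ch} J. Chi: \emph{Geometry of Kottwitz--Viehmann varieties}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[DP]{DP} R. Donagi and T. Pantev: \emph{Langlands duality for Hitchin systems}, Invent. Math. 189 (2012).

\bibitem[EP]{EP} C. Elliott and V. Pestun: \emph{Multiplicative Hitchin systems and supersymmetric gauge theory}, arXiv:1812.05516.

\bibitem[Fa1]{Fa1} G. Faltings: \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

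\bibitem[Fa2]{Fa2} G. Faltings: \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

\bibitem[FN]{FN} E. Frenkel and B. C. Ng\^o: \emph{Geometrization of trace formulas}, Bull. Math. Sci. 1 (2011).

\bibitem[Ga]{Ga} G. Gallego: \emph{Multiplicative Hitchin fibrations and Langlands duality}, arXiv:2509.14364.

\bibitem[Gi]{Gi} V. Ginzburg: \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).

\bibitem[HM]{HM} J. C. Hurtubise and E. Markman: \emph{Elliptic Sklyanin integrable systems for arbitrary reductive groups}, Adv. Theor. Math. Phys. 6 (2002), 873--978; math.AG/0203031.

\bibitem[KV]{KV} R. Kottwitz and E. Viehmann: \emph{Generalized affine Springer fibres}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[La]{La} G. Laumon: \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).

\bibitem[Ma]{Ma} D. Matsushita: \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).

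\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen: \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[N]{N} B. C. Ng\^o: \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Ra]{Ra} E. M. Rains: \emph{Birational morphisms and Poisson moduli spaces}, arXiv:1307.4032.

\bibitem[Sch]{Sch} A. H. W. Schmitt: \emph{Geometric Invariant Theory and Decorated Principal Bundles}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem[Se]{Se} J.-P. Serre: \emph{Galois Cohomology}, Springer, 1997.

\bibitem[St]{St} R. Steinberg: \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965); and \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[W]{W} X. G. Wang: \emph{Multiplicative Hitchin fibrations and the fundamental lemma}, arXiv:2402.19331.

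\end{thebibliography}
\end{document}
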